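\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}
\allowdisplaybreaks

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\F}{\mathcal F}
\newcommand{\M}{\mathcal M}
\newcommand{\NN}{\mathcal N}
\newcommand{\K}{\mathcal K}
\newcommand{\EE}{\mathcal E}
\newcommand{\DD}{\mathcal D}
\newcommand{\BB}{\mathcal B}
\newcommand{\Sb}{\mathbf S}
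\newcommand{\ind}{\mathbf 1}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\les}{\lesssim}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[NLS with anisotropic rough dispersion]{Supercritical nonlinear Schr\"odinger equations with anisotropic rough dispersion management}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the nonlinear Schr\"odinger equation whose dispersion tensor is driven by $m$ rough functions of time instead of a single one. When these are independent fractional Brownian motions of Hurst parameter $H$, we prove almost sure global well-posedness in $L^2(\R^d)$, for large data and both signs of the nonlinearity $|u|^{2\sigma}u$, up to the power $\sigma=\frac2d\min(m,\frac1H)$. Past this power the underlying estimates fail. For tensor-valued white noise in dimension $d\ge2$ it is the exponent $\frac4d$ predicted by scaling, twice the deterministic one, and at this exponent every solution scatters. In dimensions three and four we find a monotonicity formula stronger than the conservation of mass, which gives large data global well-posedness and scattering for powers larger than $\frac4d$. We also prove a noiseless result which, for generic continuous modulations, covers all $\sigma\le d+1$ and so reaches the energy-supercritical range. An analogue on tori includes the cubic equation in $L^2(\T^d)$.
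\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Setting}
We consider the nonlinear Schr\"odinger (NLS) equation with a modulated dispersion tensor,
\begin{equation}\label{EQ}
i\partial_tu+\sum_{j=1}^m\frac{dW^j}{dt}\,\nabla\cdot A_j\nabla u=\mu|u|^{2\sigma}u,\qquad u_{|t=0}=u_0,
\end{equation}
on $\M=\R^d$ or $\T^d$. Here $\sigma>0$, $\mu=\pm1$, the $A_j$ are linearly independent real symmetric $d\times d$ matrices, and $W:\R_+\to\R^m$ is continuous with $W_0=0$. For $z\in\R^m$ we put
\[
A(z)=\sum_jz_jA_j,\qquad S(z)=e^{i\nabla\cdot A(z)\nabla},\qquad \NN(u)=-i\mu|u|^{2\sigma}u,
\]
and we understand \eqref{EQ} in the mild sense
\begin{equation}\label{Duhamel}
u(t)=S(W_t)u_0+\int_0^tS(W_t-W_s)\NN(u(s))\,ds.
\end{equation}
For Brownian $W$ this is the Stratonovich interpretation.

The scalar case $m=1$, $A_1=\Id$ models optical fibres with dispersion management, and it is the only one treated in the works we know of. For Brownian $W$, de Bouard and Debussche \cite{dBD} proved global well-posedness in $L^2(\R^d)$ when $\sigma<\frac2d$. Debussche and Tsutsumi \cite{DT} reached the deterministic mass-critical power in dimension one, with no condition on the mass or on $\mu$. Pathwise theories were built by Chouk and Gubinelli \cite{CG} and by Duboscq and R\'eveillac \cite{DR}. Robert \cite{Rob} then showed that a bounded local time suffices to transfer any theory based on Strichartz estimates from $W_t=t$ to the modulated equation, and that continuity of the local time gives large data global well-posedness at $\sigma=\frac2d$.

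The main question in this subject is whether rough dispersion can raise the critical power. For Brownian $W$, the map $u\mapsto\lambda^{2/\sigma}u(\lambda^4t,\lambda x)$ is a symmetry in law. The critical regularity is thus
\begin{equation}\label{sc}
s_c=\frac d2-\frac2\sigma,
\end{equation}
and $L^2$ is critical for $\sigma=\frac4d$. The one-dimensional simulations of Belaouar, de Bouard and Debussche \cite{BDD} point to this value. On the other hand, a single Brownian modulation does not enlarge the range of Strichartz estimates \cite[Section 3]{Rob}, and Stewart \cite{Ste} showed that it does not cure the quintic equation in $L^2(\T)$. Gains beyond the deterministic scaling are known for strongly non-resonant models such as KdV \cite{CGLLO,Rob2}, but NLS is not in this class.

We show that the obstruction found in \cite{Rob} is due to the fact that a single modulation moves on a line. Once the directions of space are modulated separately, the critical power in $L^2$ becomes $\frac2d$ times the dimension $\min(m,\frac1H)$ of the range of the noise. For tensor-valued white noise and $d\ge2$ this is exactly $\frac4d$. We prove a large data theory at this power and, for $d=3,4$, beyond it. We stress that these gains need $m\ge2$: we do not settle the question for a single Brownian motion.

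\subsection{Assumptions}
We use one of two assumptions on the modulation.

\medskip\noindent\textbf{Assumption (A0)$_H$.} \emph{Let $H\in(0,1)$ and $\eps>0$. On a filtered probability space $(\Omega,(\F_t),\PP)$ satisfying the usual conditions, $\beta$ is an $\R^m$-valued $(\F_t)$-Brownian motion, $w$ is an $\F_0$-measurable continuous path with $w_0=0$, and}
\[
W=w+\eps\K\beta,\qquad \K\beta(t)=\sqrt{2H}\int_0^t(t-s)^{H-\frac12}d\beta_s.
\]

\noindent\textbf{Assumption (A0)*.} \emph{$W$ is deterministic. For every bounded interval $I$, the occupation measure $\mathrm{Leb}\{t\in I:W_t\in\cdot\}$ has a bounded density $L_I$ on $\R^m$. Moreover $\|L_I\|_{L^\infty}\to0$ as $|I|\to0$, uniformly for $I$ in a bounded set.}

\begin{remark}\label{REM:A0}
(i) By the Mandelbrot--Van Ness representation \cite{MVN}, (A0)$_H$ covers $W=w+\eps B^H$, where $B^H$ is a fractional Brownian motion in $\R^m$ and $w$ is any continuous path independent of it. For $H=\frac12$ we have $\K\beta=\beta$. If $A(w_t)=t\,\Id$, then \eqref{EQ} is the usual NLS equation with an arbitrarily small noise in the dispersion.

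(ii) (A0)* is a vector-valued form of the assumption with the same name in \cite{Rob}. It holds when $W$ is $\rho$-irregular for some $\rho>m$, by Fourier inversion. By Galeati and Gubinelli \cite{GG}, this is the case for a prevalent, hence dense, set of paths in $C([0,T];\R^m)$.
\end{remark}

For the dispersion we assume one of the following.

\medskip\noindent\textbf{Assumption (A1).} \emph{$\M=\R^d$, some $A(z)$ is invertible, and}
\begin{equation}\label{ext}
\|S(z)\phi\|_{L^{p_m}(\R^m_z\times\R^d_x)}\les\|\phi\|_{L^2},\qquad p_m=2+\frac{4m}d.
\end{equation}

\noindent\textbf{Assumption (A1)*.} \emph{$\M=\T^d$, $m=d$ and $\nabla\cdot A_j\nabla=\partial_j^2$.}

\begin{example}\label{EX}
We check in Lemma~\ref{LEM:ext} that (A1) holds when the $A_j$ form a basis of any of these spaces:
\begin{enumerate}
\item the scalar matrices: $m=1$ and $\frac{2m}d=\frac2d$;
\item the diagonal matrices: $m=d$ and $\frac{2m}d=2$;
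\item all symmetric matrices: $m=\frac{d(d+1)}2$ and $\frac{2m}d=d+1$.
\end{enumerate}
\end{example}

\subsection{Statement of the results}
\begin{definition}
Let $\tau\le\tau'$ be stopping times. A \emph{solution} on $[\tau,\tau']$ is a progressively measurable process which almost surely lies in $C(I;L^2)\cap L^{2\sigma+2}(I\times\M)$ for all compact $I\subset[\tau,\tau']$ and satisfies the Duhamel formula started at $\tau$. Under (A0)*, $\Omega$ is a single point.
\end{definition}

\subsubsection{The $L^2$ theory}
Set
\[
\sigma_*=\frac2d\min\Big(m,\frac1H\Big).
\]

\begin{theorem}\label{THM:L2}
Assume \textup{(A0)$_H$} and \textup{(A1)}. Let $0<\sigma\le\sigma_*$, with $\sigma<\sigma_*$ if $Hm=1$. Then for every $u_0\in L^2(\R^d)$ there is a unique global solution to \eqref{EQ}, and it conserves the mass. Moreover the following hold.

\textup{(i)} For $M,T<\infty$, solutions with data of norm at most $M$ satisfy
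\[
\lim_{\lambda\to\infty}\ \sup_{u_0,u_0'}\ \PP\Big(\sup_{t\le T}\|u(t)-u'(t)\|_{L^2}>\lambda\|u_0-u_0'\|_{L^2}\Big)=0.
\]

\textup{(ii)} If $u_0\in H^k$, where either $k=1$ or $k,\sigma\in\N$, then almost surely $u\in C(\R_+;H^k)$.

\textup{(iii)} Suppose that $Hm>1$ and $\sigma=\frac2{Hd}$. Then \textup{(i)} also holds with $T=\infty$. For every $M$ there is $c>0$, independent of $w$, such that
\begin{equation}\label{expmoment}
\E\exp\Big(c\int_0^\infty\!\!\int_{\R^d}|u|^{2\sigma+2}\,dx\,dt\Big)\le2\qquad\text{if }\|u_0\|_{L^2}\le M.
\end{equation}
Almost surely the solution scatters: $S(-W_t)u(t)$ converges in $L^2$ as $t\to\infty$.
\end{theorem}

\begin{remark}
For $m=1$ we recover the threshold $\frac2d$. For $H=\frac12$ and Example~\ref{EX}~(3) with $d\ge2$, or Example~\ref{EX}~(2) with $d\ge3$, we get global well-posedness for all $\sigma\le\frac4d$ and scattering at $\sigma=\frac4d$. This includes the quintic equation in dimension two and the cubic equation in dimensions three and four, focusing or not. Part (iii) is an analogue of Dodson's theorem \cite{Dod}, which formally corresponds to $H=1$, but here there is no mass threshold.
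\end{remark}

The exponent $\sigma_*$ is optimal in the following sense. The next statement applies to every $\sigma>\sigma_*$ when $w$ is locally H\"older continuous of order $H$.

\begin{proposition}\label{PROP:sharp}
Let $\M=\R^d$ and $0<T<\infty$, and let $W$ be a continuous process.

\textup{(i)} Suppose that $\sigma>\frac{2m}d$, or that $W$ is almost surely $h$-H\"older on $[0,T]$ and $\sigma>\frac2{hd}$. Then both
\[
\E\int_0^T\|S(W_t)\phi\|_{L^{2\sigma+2}}^{2\sigma+2}dt\quad\text{and}\quad\E\Big\|\int_0^TS(-W_t)\NN(S(W_t)\phi)\,dt\Big\|_{L^2}
\]
are unbounded as $\phi$ ranges over the Schwartz functions of unit $L^2$ norm.

\textup{(ii)} In the second case, let also $\sigma\in\N$. Then there are pairs of Schwartz data, bounded and arbitrarily close in $L^2$, whose solutions reach $L^2$ distance $1$ in an arbitrarily short time, with probability arbitrarily close to one.
\end{proposition}

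\subsubsection{Beyond the stochastic scaling}
For white noise, $\frac4d$ is the limit of the $L^2$ theory. It turns out not to be a threshold for blow-up. Let $\kappa>0$, and take
\begin{equation}\label{iso}
A_1=\kappa\,\Id,\qquad A_2,\dots,A_m\text{ an orthonormal basis of the traceless symmetric matrices,}
\end{equation}
for the inner product $\mathrm{tr}(AB)$. The resulting noise is invariant in law under rotations of $\R^d$. Put $\nu=1-\frac1d+\kappa^2$.

\begin{theorem}\label{THM:super}
Let $d\in\{3,4\}$. Assume \eqref{iso} and $W=\eps\beta$. With $s_c$ as in \eqref{sc}, suppose that
\begin{equation}\label{acond}
0<a:=4s_c\le\frac{d-1}{2\nu}-1,
\end{equation}
and set $q=\frac{(d+4)\sigma}2$. Let $u_0\in L^2(\R^d)$ satisfy
\[
\EE(u_0):=\iint\frac{|u_0(x)|^2|u_0(y)|^2}{|x-y|^a}\,dx\,dy<\infty.
\]
Then \eqref{EQ} has a global solution, unique among those which lie in $L^q_{t,x}$ locally in time, and
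\begin{equation}\label{Lq}
\PP\big(\|u\|_{L^q(\R_+\times\R^d)}>\lambda\big)\les\lambda^{-4}\EE(u_0).
\end{equation}
It conserves the mass and almost surely scatters in $L^2$. The estimate of Theorem~\ref{THM:L2}~\textup{(i)} holds with $T=\infty$ on sets of data where $\EE$ is bounded. If $u_0\in H^1$, then almost surely $u$ is continuous and bounded in $H^1$.
\end{theorem}

\begin{remark}
The Hardy--Littlewood--Sobolev and Sobolev inequalities give $\EE(u_0)\les\|u_0\|_{\dot H^{s_c}}^4$, so the theorem applies to all data in the critical space $H^{s_c}$. Taking $\kappa$ small, \eqref{acond} covers
\[
\tfrac43<\sigma<\tfrac{16}{11}\quad(d=3),\qquad1<\sigma<\tfrac87\quad(d=4).
\]
By the Cameron--Martin theorem, global existence persists for $W=w+\eps\beta$ with $w$ deterministic and $\dot w\in L^2_{\rm loc}$. In particular it holds for arbitrarily small perturbations of the usual focusing equation.
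\end{remark}

\subsubsection{Noiseless and periodic results}

\begin{theorem}\label{THM:det}
\textup{(i)} Assume \textup{(A0)*}, and either \textup{(A1)} with $\sigma\le\frac{2m}d$, or \textup{(A1)*} with $\sigma<2$. Then \eqref{EQ} is globally well-posed in $L^2(\M)$. The solution map into $C([0,T];L^2)$ is Lipschitz on bounded sets, and regularity persists as in Theorem~\ref{THM:L2}~\textup{(ii)}.

\textup{(ii)} Assume \textup{(A0)$_H$}, \textup{(A1)*} and $\sigma<\min(2,\frac2{Hd})$. Then the conclusions of Theorem~\ref{THM:L2}, except for part \textup{(iii)}, hold on $\T^d$.
\end{theorem}

\begin{remark}
By Remark~\ref{REM:A0}~(ii), on any given bounded time interval, a generic continuous modulation of the full tensor prevents blow-up for all data and all $\sigma\le d+1$. For $d\ge3$ this goes past the energy-critical power $\frac2{d-2}$. It contains all the cases in which the defocusing equation is shown to blow up in \cite{MRRS}. On tori, independent white noises in each direction make the cubic equation globally well-posed in $L^2(\T^2)$ and $L^2(\T^3)$. Without modulation, its flow on $L^2(\T^2)$ is not uniformly continuous \cite{HK}.
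\end{remark}

\begin{remark}
The proofs rest on three ideas.

The first is an inhomogeneous Strichartz estimate for adapted forcing terms, with no loss at the critical exponent. Duality is not available here, since it destroys adaptedness. We replace it by a Christ--Kiselev decomposition \cite{CK} along stopping times and a bootstrap based on the mass identity.

The second is that a function of bounded mass is concentrated at boundedly many scales. A Cameron--Martin shift of bounded cost therefore disperses it, so at any stopping time the solution has a uniformly positive chance of staying small forever. The truncation used in the local theory is standard, see \cite{dBD}. Repeated restarts at stopping times were used by Fukuizumi, Killip and Vi\c san \cite{FKV}, for small data, for an NLS equation with white noise in the nonlinearity.

The third is that $\EE(u(t))$ is a supermartingale. The computation is related to the interaction Morawetz identity \cite{CKSTT}, but the nonlinearity does not enter it at all. It is similar in spirit to the evolution of negative Sobolev norms under Kraichnan noise \cite{CM,GGM}.
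\end{remark}

\begin{remark}
In the probabilistic statements the null set depends on $u_0$. We leave open the case $Hm=1$, $\sigma=\sigma_*$, and we do not know whether blow-up occurs for larger powers than those above.
\end{remark}

\textbf{Structure of the paper.} Section~\ref{SEC:prelim} collects properties of the noise and of the Duhamel integral. The linear estimates are proved in Section~\ref{SEC:linear}. Section~\ref{SEC:sub} contains the local theory and the subcritical cases, and Section~\ref{SEC:crit} the critical case. Theorem~\ref{THM:super} and Proposition~\ref{PROP:sharp} are proved in Sections~\ref{SEC:super} and~\ref{SEC:sharp}.

\section{Preliminaries}\label{SEC:prelim}

\subsection{Notations}
We write $\|\cdot\|_p$ for the norm of $L^p(\M)$, and $L^p_I=L^p(I\times\M)$, $L^p_T=L^p_{[0,T]}$. We set $\theta(p)=\frac12-\frac1p$, and $\gamma$ is the standard Gaussian measure on $\R^m$. Under (A0)$_H$, constants may depend on $d,\sigma,H,\eps$ and the $A_j$, but never on $w$ or on the probability space. Since $\eps$ only affects constants, we take $\eps=1$. The \emph{first time} at which something happens is capped by the right endpoint of the interval under consideration.

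\subsection{Properties associated with the noise}
The next lemma says that (A0)$_H$ is stable under restarts and under shifts.

\begin{lemma}\label{LEM:noise}
Assume \textup{(A0)$_H$}.

\textup{(i)} Let $\tau$ be a stopping time with $\PP(\tau<\infty)>0$. Then $W_{\tau+t}-W_\tau$ satisfies \textup{(A0)$_H$} for $\PP(\cdot\,|\,\tau<\infty)$ and the filtration $(\F_{\tau+t})$. In particular, given $\F_\tau$, the vector $W_{\tau+t}$ is Gaussian with covariance $t^{2H}\Id$.

\textup{(ii)} Let $g$ be an $\F_0$-measurable bounded function on $\R_+$, with $\|g\|_{L^2(\R_+)}\le L$ almost surely, and let $y\in\R^m$. There is a probability $\QQ_y$, equivalent to $\PP$ and equal to it on $\F_0$, under which $W$ satisfies \textup{(A0)$_H$} with $w$ replaced by $w+by$, where
\[
b_t=\sqrt{2H}\int_0^t(t-s)^{H-\frac12}g(s)\,ds.
\]
For every event $E$ we have $\PP(E)\ge e^{-L^2|y|^2}\QQ_y(E)^2$.
\end{lemma}

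\begin{proof}
Integration by parts gives the pathwise formula
\[
\K f(t)=\sqrt{2H}\Big(t^{H-\frac12}f_t+\big(H-\tfrac12\big)\int_0^t(t-s)^{H-\frac32}(f_s-f_t)\,ds\Big).
\]
It defines a continuous path whenever $f_0=0$ and $f$ is locally H\"older of order greater than $\frac12-H$. The map $\K$ is linear and commutes with delays. Hence, with $\beta^\tau_t=\beta_{\tau+t}-\beta_\tau$,
\[
\K\beta(\tau+t)=\K(\beta_{\cdot\wedge\tau})(\tau+t)+\K\beta^\tau(t).
\]
The first term is $\F_\tau$-measurable, and $\beta^\tau$ is an $(\F_{\tau+t})$-Brownian motion. This proves (i).

For (ii), let $\QQ_y$ have density $Z=\exp\big(\int_0^\infty g\,y\cdot d\beta-\frac12|y|^2\|g\|_{L^2}^2\big)$. By Girsanov's theorem, $\beta-y\int_0^\cdot g$ is a Brownian motion under $\QQ_y$. Finally $\QQ_y(E)^2\le\PP(E)\,\E Z^2$, and $\E Z^2\le e^{L^2|y|^2}$.
\end{proof}

\subsection{The Duhamel integral}
Let $2<p<\infty$. For $F\in L^{p'}_T$ we set
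\[
\Gamma F(t)=\int_0^tS(W_t-W_s)F(s)\,ds.
\]
Since $L^{p'}\subset H^{-d}$, this is a continuous $H^{-d}$-valued function, and it is adapted if $F$ is progressively measurable. We regularize with $\Pi=e^{\eta\Delta}$, $\eta>0$. This operator is self-adjoint and commutes with $S(z)$. It is a contraction on every $L^r$, and it maps $H^{-d}$ to $L^2$ and $L^2$ to $L^p$.

\begin{lemma}\label{LEM:mass}
Let $T<\infty$, $\phi\in L^2$, $F\in L^{p'}_T$ and $u=S(W)\phi+\Gamma F$. Then
\begin{equation}\label{mass}
\|\Pi u(t)\|_2^2=\|\Pi\phi\|_2^2+2\,\mathrm{Re}\int_0^t\langle F,\Pi^2u\rangle\,ds.
\end{equation}
If $u\in L^p_T$, then $u\in C([0,T];L^2)$ and \eqref{mass} holds with $\Pi=\Id$.
\end{lemma}

\begin{proof}
The function $S(-W_t)\Pi u(t)$ is absolutely continuous in $L^2$, with derivative $S(-W_t)\Pi F(t)$. This gives \eqref{mass}. If $u\in L^p_T$, let $\eta\to0$. Then $\|u(t)\|_2$ is finite and continuous in $t$. Being continuous in $H^{-d}$, $u$ is weakly continuous in $L^2$, and therefore strongly continuous.
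\end{proof}

In particular all solutions conserve the mass, because $\mathrm{Re}(\bar u\NN(u))=0$.

\section{Strichartz estimates}\label{SEC:linear}

\subsection{Estimates in the modulation variable}
Case (3) of the next lemma is the $L^2$ case of a restriction theorem of Oberlin \cite{Obe}. We include a proof by the convolution method of \cite{Fos}.

\begin{lemma}\label{LEM:ext}
Assumption \textup{(A1)} holds in the three cases of Example~\ref{EX}.
\end{lemma}

\begin{proof}
Each space contains $\Id$, and case (1) is the classical Strichartz estimate.

In case (3), $p_m=2n$ with $n=d+2$. Up to a linear change of variables, $(S(z)\phi)^n$ is the Fourier transform in $(x,z)$ of the image of $\hat\phi^{\otimes n}d\xi$ under
\[
\pi(\xi_1,\dots,\xi_n)=\Big(\sum_k\xi_k,\sum_k\xi_k\xi_k^T\Big).
\]
By the Cauchy--Schwarz inequality and Plancherel's theorem, it is enough to show that the image of Lebesgue measure under $\pi$ has a bounded density. After an orthogonal change of variables in the index $k$, we have $\pi=(\sqrt n\,\zeta,\zeta\zeta^T+YY^T)$ with $\zeta\in\R^d$ and $Y\in\R^{d\times(d+1)}$. The image of Lebesgue measure under $Y\mapsto YY^T$ is a Radon measure carried by the cone of positive definite matrices. Under $Q\mapsto gQg^T$ it is multiplied by $|\det g|^{d+1}$, exactly like Lebesgue measure on symmetric matrices. As $GL_d(\R)$ acts transitively on the cone, the two measures are proportional there. This gives the bounded density.

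In case (2) we take $n=3$. The relevant map is then the product of $d$ copies of the map $\pi$ for $d=1$, and the same argument applies.
\end{proof}

For $\ell>0$ we define the seminorm
\[
[\phi]_\ell=\sup_{z\in\R^m}\Big(\int\|S(z+\ell y)\phi\|_p^p\,d\gamma(y)\Big)^{1/p}.
\]
It is non-increasing in $\ell$, since a Gaussian of larger variance is a mixture of translates of one of smaller variance.

\begin{lemma}\label{LEM:gauss}
Write $\theta=\theta(p)$.

\textup{(i)} Under \textup{(A1)}, $[\phi]_\ell\les\ell^{-d\theta/2}\|\phi\|_2$ for $2\le p\le p_m$.

\textup{(ii)} Under \textup{(A1)*}, $[\phi]_\ell\les(1+\ell^{-d\theta/2})\|\phi\|_2$ for $2<p<6$.

\textup{(iii)} Under \textup{(A1)}, let $2<p<p_m$ and $\ell_n=2^{nH}$. Then
\begin{equation}\label{alpha}
\sum_{n\in\Z}\alpha_n(\phi)^2\les\|\phi\|_2^2,\qquad\text{where }\alpha_n(\phi)=\ell_n^{d\theta/2}[\phi]_{\ell_n}.
\end{equation}
\end{lemma}

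\begin{proof}
(i) For $p=2$ this is unitarity. For $p=p_m$ it follows from \eqref{ext}, since the law of $z+\ell y$ has density $O(\ell^{-m})$ and $m/p_m=d\theta(p_m)/2$. H\"older's inequality gives the other exponents.

(ii) First let $d=1$ and $\|\phi\|_2=1$. Deng, Fan, Guo, Guo and Luo \cite[Theorem 1.1]{DFGGL} proved that
\[
\|e^{iz\partial_x^2}\phi\|_{L^{6,\infty}(\T_z\times\T_x)}\les\|\phi\|_2 .
\]
Modulo $2\pi$, the law of $z+\ell y$ has density $O(K)$, where $K=1+\ell^{-1}$. Hence
\[
[\phi]_\ell^p\les\int_0^\infty\lambda^{p-1}\min(\lambda^{-2},K\lambda^{-6})\,d\lambda\les K^{\frac{p-2}4}=K^{\frac{p\theta}2}.
\]
For general $d$, apply this in one coordinate at a time and use Minkowski's inequality.

(iii) Fix arbitrary $z_n\in\R^m$, and let $U_n\phi(y,x)=S(z_n+\ell_ny)\phi(x)$, a function on $(\R^m\times\R^d,\gamma\otimes dx)$. By (i),
\begin{equation}\label{TT1}
\|U_nU_k^*\|_{L^{p_m'}\to L^{p_m}}\les(\ell_n\ell_k)^{-d\theta(p_m)/2}.
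\end{equation}
Choose $r\in(2,p)$ with $dr\theta(r)<1$. We have the dispersive estimate $\|S(z)\|_{L^{r'}\to L^r}\les|\det A(z)|^{-\theta(r)}$. With the inequalities of Minkowski and H\"older it gives
\[
\|U_nU_k^*\|_{L^{r'}\to L^r}^r\les\iint|\det A(z_n-z_k+\ell_ny-\ell_ky')|^{-r\theta(r)}\,d\gamma(y)\,d\gamma(y').
\]
After a rotation of $\R^m$ we may assume that $A_1$ is invertible. Then
\[
\det A(z)=\det A_1\prod_{j=1}^d(z_1-\lambda_j),
\]
where the $\lambda_j\in\mathbb C$ depend only on the other coordinates of $z$. If $\ell_n\ge\ell_k$, we integrate first in $y_1$ and apply H\"older's inequality to the $d$ factors. Otherwise we start with $y_1'$. As $dr\theta(r)<1$, we obtain
\begin{equation}\label{TT2}
\|U_nU_k^*\|_{L^{r'}\to L^r}\les\max(\ell_n,\ell_k)^{-d\theta(r)}=(\ell_n\ell_k)^{-d\theta(r)/2}\,2^{-Hd\theta(r)|n-k|/2}.
\end{equation}
Let $T_n=\ell_n^{d\theta/2}U_n$. Interpolation between \eqref{TT1} and \eqref{TT2} gives $\|T_nT_k^*\|_{L^{p'}\to L^p}\les2^{-c|n-k|}$ for some $c>0$. Therefore $\|\sum_nT_n^*F_n\|_2^2\les\sum_n\|F_n\|_{L^{p'}}^2$. By duality $\sum_n\|T_n\phi\|_{L^p}^2\les\|\phi\|_2^2$, uniformly in $(z_n)$. Taking the supremum over $(z_n)$ proves \eqref{alpha}.
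\end{proof}

\subsection{The homogeneous estimate}
\begin{definition}
Let $2<p<\infty$ and $0<T\le\infty$. We say that $\Sb(p,T,\Lambda)$ holds if
\[
\E\int_\tau^T\|S(W_t)\phi\|_p^p\,dt\le\Lambda^p\,\E\|\phi\|_2^p
\]
for every stopping time $\tau\le T$ and every $\F_\tau$-measurable $\phi:\Omega\to L^2$.
\end{definition}

We may multiply $\phi$ by the indicator of any event in $\F_\tau$, so the same bound holds conditionally on $\F_\tau$. Jensen's inequality then gives
\begin{equation}\label{S1}
\E\|S(W)\phi\|_{L^p_{[\tau,T]}}\le\Lambda\,\E\big[\ind_{\tau<T}\|\phi\|_2\big].
\end{equation}

We call \emph{critical} the case of Theorem~\ref{THM:L2}~(iii), and \emph{subcritical} all the other cases of Theorems~\ref{THM:L2} and~\ref{THM:det}.

\begin{proposition}\label{PROP:hom}
Let $p=2\sigma+2$. In the critical case, $\Sb(p,\infty,\Lambda)$ holds with $\Lambda$ independent of $w$. In the subcritical cases, $\Sb(p,T,\Lambda(T))$ holds for every finite $T$, and $\Lambda(T)\to0$ as $T\to0$. This remains true for $W_{t_0+\cdot}-W_{t_0}$, uniformly for $t_0$ in a bounded set.
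\end{proposition}

\begin{proof}
Note that $p\theta(p)=\sigma$. Under (A0)$_H$, Lemma~\ref{LEM:noise}~(i) gives
\[
\E\big[\|S(W_{\tau+t})\phi\|_p^p\,\big|\,\F_\tau\big]\le[\phi]_{t^H}^p .
\]
In the subcritical cases $Hd\sigma<2$, and Lemma~\ref{LEM:gauss}~(i) or (ii) bounds the right side by $C(1+t^{-Hd\sigma/2})\|\phi\|_2^p$. This is locally integrable in $t$. In the critical case $Hd\sigma=2$ and $p<p_m$. Then
\begin{equation}\label{dyadic}
\int_{2^n}^{2^{n+1}}[\phi]_{t^H}^p\,dt\le2^n[\phi]_{\ell_n}^p=\alpha_n(\phi)^p,
\end{equation}
and we sum in $n$ using \eqref{alpha}.

Under (A0)*, take $p_1=p_m$ on $\R^d$, and any $p_1\in(p,6)$ on $\T^d$. Then
\[
\int_I\|S(W_t)\phi\|_{p_1}^{p_1}dt=\int\|S(z)\phi\|_{p_1}^{p_1}L_I(z)\,dz\les\|L_I\|_{L^\infty}\|\phi\|_2^{p_1}.
\]
On $\R^d$ this is \eqref{ext}. On $\T^d$ it follows from Lemma~\ref{LEM:gauss}~(ii) with $\ell=1$, since $W$ is bounded on bounded intervals. We conclude by interpolating with $\|S(W)\phi\|_{L^2_I}=|I|^{1/2}\|\phi\|_2$.
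\end{proof}

\subsection{The inhomogeneous estimate}

\begin{proposition}\label{PROP:inhom}
If $\Sb(p,T,\Lambda)$ holds, then for every progressively measurable $F$,
\[
\E\|\Gamma F\|_{L^p_T}\le C_p\Lambda^2\,\E\|F\|_{L^{p'}_T}.
\]
\end{proposition}

\begin{proof}
By monotone convergence, we may assume $T<\infty$ and bound $\Gamma\Pi^2F$ uniformly in $\eta$.

\emph{Step 1: bounded forcing terms.} Let $B$ be the least constant such that
\begin{equation}\label{defB}
\E\|\Gamma\Pi^2F\|_{L^p_T}^p\le B^p\,\PP(\tau<T)
\end{equation}
whenever $\tau\le T$ is a stopping time, $F$ vanishes on $[0,\tau)$, and $\|F\|_{L^{p'}_T}\le1$ almost surely. It is finite by the smoothing properties of $\Pi$. We claim that $B\le C_p\Lambda^2$.

Fix such $\tau$ and $F$. For $0\le k<2^n$, let $\tau_{n,k}$ be the first time $t\ge\tau$ at which $\|F\|_{L^{p'}_t}^{p'}\ge k2^{-n}$, and let $\tau_{n,2^n}=T$. Set
\[
I_{n,k}=[\tau_{n,k},\tau_{n,k+1}),\qquad F_{n,k}=\ind_{I_{n,k}}F,\qquad\phi_{n,k}=\int_{I_{n,k}}S(-W_s)\Pi F(s)\,ds.
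\]
Then $\|F_{n,k}\|_{L^{p'}_T}\le2^{-n/p'}$, and $\phi_{n,k}$ is $\F_{\tau_{n,k+1}}$-measurable. By \eqref{mass} with zero data,
\[
\|\phi_{n,k}\|_2^2\le2\cdot2^{-n/p'}\|\Gamma\Pi^2F_{n,k}\|_{L^p_T}.
\]
We apply \eqref{defB} to $2^{n/p'}F_{n,k}$, together with the Cauchy--Schwarz inequality on the event $\{\tau<T\}$. This yields
\begin{equation}\label{phink}
\E\|\phi_{n,k}\|_2^p\le(2B)^{p/2}\,2^{-np/p'}\,\PP(\tau<T).
\end{equation}
The intervals $I_{n,k}$ form nested dyadic partitions of $[\tau,T)$. Hence, for $t<T$,
\[
\Gamma\Pi^2F(t)=\sum_{n\ge1}\ \sum_{k\text{ odd}}\ind_{I_{n,k}}(t)\,S(W_t)\Pi\phi_{n,k-1}.
\]
Indeed, the remainder after $n$ generations is an integral over part of a single $I_{n,k}$, so it tends to zero in $L^p(\M)$. For fixed $n$ the terms have disjoint time supports, and $\phi_{n,k-1}$ is $\F_{\tau_{n,k}}$-measurable. So $\Sb(p,T,\Lambda)$ applies to each of them, and \eqref{phink} gives
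\[
\big(\E\|\Gamma\Pi^2F\|_{L^p_T}^p\big)^{1/p}\le\Lambda\sqrt{2B}\;\PP(\tau<T)^{1/p}\sum_{n\ge1}2^{\frac np-\frac n{p'}}.
\]
The series converges because $p>2$. Thus $B\les\Lambda\sqrt B$, which proves the claim.

\emph{Step 2: general forcing terms.} For $j\in\Z$, let $\tau_j$ be the first time at which $\|F\|_{L^{p'}_t}\ge2^j$. Then $F=\sum_jF_j$, where $F_j=\ind_{[\tau_j,\tau_{j+1})}F$ has norm at most $2^{j+1}$. By H\"older's inequality on $\{\tau_j<T\}$ and \eqref{defB},
\[
\sum_j\E\|\Gamma\Pi^2F_j\|_{L^p_T}\le B\sum_j2^{j+1}\,\PP\big(\|F\|_{L^{p'}_T}\ge2^j\big)\le4B\,\E\|F\|_{L^{p'}_T}.\qedhere
\]
\end{proof}

\subsection{Stability}

\begin{lemma}\label{LEM:stab}
Assume $\Sb(p,T,\Lambda)$. Let $\tau\le T$ be a stopping time and $\phi\in L^2$. Let $v,F,G,V$ be progressively measurable, with $v=S(W)\phi+\Gamma(F+G)$ on $[0,\tau]$. Suppose that, almost surely, $v\in L^p$ on bounded subintervals of $[0,\tau]$ and
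\[
|F|\le V|v|,\qquad\|V\|_{L^{p/(p-2)}_\tau}\le R.
\]
Then
\[
\E\Big[\|v\|_{L^p_\tau}+\sup_{t\le\tau}\|v(t)\|_2\Big]\le C(p,\Lambda,R)\Big(\|\phi\|_2+\E\|G\|_{L^{p'}_\tau}\Big).
\]
\end{lemma}

\begin{proof}
By stopping earlier and using monotone convergence, we may assume that $\|v\|_{L^p_\tau}$ is bounded. Choose stopping times $0=\tau_0\le\dots\le\tau_J=\tau$, with $J=J(p,\Lambda,R)$, such that $V$ has $L^{p/(p-2)}$ norm at most $(2C_p\Lambda^2)^{-1}$ on each $[\tau_j,\tau_{j+1}]$. Put $X_j=\E\|v\|_{L^p_{\tau_j}}$. By \eqref{S1}, Proposition~\ref{PROP:inhom} and H\"older's inequality,
\[
X_{j+1}\le\Lambda\|\phi\|_2+C_p\Lambda^2\big(\E\|G\|_{L^{p'}_\tau}+RX_j\big)+\tfrac12X_{j+1}.
\]
This bounds $X_J$. The bound in $L^2$ then follows from Lemma~\ref{LEM:mass}.
\end{proof}

We apply this using the pointwise bound
\begin{equation}\label{Nlip}
|\NN(u)-\NN(u')|\les(|u|^{2\sigma}+|u'|^{2\sigma})|u-u'|.
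\end{equation}

\begin{corollary}\label{COR:stab}
Assume $\Sb(p,T,\Lambda)$ and let $q=\frac{2\sigma p}{p-2}$. Let $u,u'$ be solutions on $[0,T]$ which lie in $L^p\cap L^q$ on bounded time intervals.

\textup{(i)} If $\tau_R$ is the first time at which $\|u\|_{L^q_t}+\|u'\|_{L^q_t}\ge R$, then
\[
\E\sup_{t\le\tau_R}\|u(t)-u'(t)\|_2\le C(p,\Lambda,R)\|u_0-u_0'\|_2.
\]
Moreover, two solutions in this class on a stochastic interval $[\tau,\tau']$ which agree at time $\tau$ coincide.

\textup{(ii)} If $u_0\in H^1$, then almost surely $u$ is continuous in $H^1$, and it is bounded in $H^1$ when $\|u\|_{L^q_T}<\infty$. If $p=2\sigma+2$ and $\sigma\in\N$, continuity in $H^k$ holds for $u_0\in H^k$, for every $k\in\N$.

\textup{(iii)} If $T=\infty$ and $\|u\|_{L^q_\infty}<\infty$ almost surely, then $S(-W_t)u(t)$ converges in $L^2$ almost surely.
\end{corollary}

\begin{proof}
(i) Apply Lemma~\ref{LEM:stab} to $u-u'$, with $V=C(|u|^{2\sigma}+|u'|^{2\sigma})$. For uniqueness on $[\tau,\tau']$, extend the difference by zero before $\tau$ and let $R\to\infty$.

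(ii) Apply Lemma~\ref{LEM:stab} to the difference quotient $v=D_hu$ in a coordinate direction, up to the first time $\tau_R$ at which $\|u\|_{L^q_t}\ge R$. The bound is uniform in $h$. By Fatou's lemma, almost surely $\nabla u$ lies in $L^p_{\tau_R}$ and is bounded in $L^2$ on $[0,\tau_R]$. Then $\nabla\NN(u)\in L^{p'}_{\tau_R}$, and Lemma~\ref{LEM:mass} gives continuity.

For higher $k$ we argue by induction, with $v=D_h\partial^\alpha u$ and $|\alpha|=k-1$. The terms of $D_h\partial^\alpha\NN(u)$ which contain $v$ or $\bar v$ form $F$. The others form $G$, and by H\"older's inequality their $L^{p'}$ norm is $O\big(\|u\|_{L^p_tW^{k-1,p}_x}^{2\sigma+1}\big)$. We stop when this norm reaches $R$ and conclude as before.

(iii) Lemma~\ref{LEM:stab} with $v=u$ shows that $u\in L^p_\infty$ almost surely. Hence $\NN(u)\in L^{p'}_\infty$. Put $\phi_k=S(-W_k)u(k)$ for $k\in\N$. Lemma~\ref{LEM:mass}, applied to $u-S(W)\phi_k$ on $[k,\infty)$, gives
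\[
\sup_{t\ge k}\|S(-W_t)u(t)-\phi_k\|_2^2\le2\|\NN(u)\|_{L^{p'}_{[k,\infty)}}\Big(\|u\|_{L^p_\infty}+\|S(W)\phi_k\|_{L^p_{[k,\infty)}}\Big).
\]
By \eqref{S1}, the last norm has expectation at most $\Lambda\|u_0\|_2$. By Fatou's lemma its lower limit is almost surely finite. So the left side tends to zero along a subsequence, and $S(-W_t)u(t)$ is Cauchy.
\end{proof}

\section{The subcritical cases: proof of Theorems~\ref{THM:L2} and~\ref{THM:det}}\label{SEC:sub}

In this section and the next, $p=2\sigma+2$. Thus $q=p$ in Corollary~\ref{COR:stab}.

\subsection{Local theory}

\begin{proposition}\label{PROP:local}
Assume $\Sb(p,T,\Lambda)$, and let $\delta=c_0\Lambda^{-1/\sigma}$ with $c_0=c_0(\sigma)$ small. Let $\tau\le T$ be a stopping time, and let $\phi$ be $\F_\tau$-measurable with $\|\phi\|_2\le M$. There is an almost surely unique pair, consisting of a stopping time $\tau'\in[\tau,T]$ and a solution $u$ on $[\tau,\tau']$, such that $u(\tau)=\phi$ and $\|u\|_{L^p_{[\tau,\tau']}}\le\delta$, with equality when $\tau'<T$. Moreover
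\begin{equation}\label{exit}
\PP(\tau'<T)\le\frac2\delta\,\E\|S(W-W_\tau)\phi\|_{L^p_{[\tau,T]}}\le\frac{2\Lambda M}\delta\,\PP(\tau<T).
\end{equation}
\end{proposition}

\begin{proof}
Let $\chi(s)=\min(1,(2-s)_+)$ and $\chi_u(t)=\chi(\delta^{-1}\|u\|_{L^p_t})$. We claim that
\begin{equation}\label{cutoff}
\|\chi_u\NN(u)-\chi_v\NN(v)\|_{L^{p'}_T}\les\delta^{2\sigma}\|u-v\|_{L^p_T}.
\end{equation}
Let $t_u$ and $t_v$ be the first times at which the norms of $u$ and $v$ reach $2\delta$, and assume by symmetry that $t_v\le t_u$. Write the difference as
\[
(\chi_u-\chi_v)\NN(u)+\chi_v\big(\NN(u)-\NN(v)\big).
\]
The first term vanishes after $t_u$, and $|\chi_u-\chi_v|\le\delta^{-1}\|u-v\|_{L^p_T}$. The second vanishes after $t_v$. So \eqref{cutoff} follows from \eqref{Nlip} and H\"older's inequality.

Consider the Banach space of progressively measurable $u$ which vanish before $\tau$, with norm $\E\|u\|_{L^p_T}$. By \eqref{S1}, Proposition~\ref{PROP:inhom} and \eqref{cutoff}, the map
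\[
u\mapsto\ind_{[\tau,T]}S(W-W_\tau)\phi+\Gamma(\chi_u\NN(u))
\]
is a $\frac12$-contraction on this space if $c_0$ is small. Its fixed point satisfies
\[
\E\|u\|_{L^p_T}\le2\,\E\|S(W-W_\tau)\phi\|_{L^p_{[\tau,T]}}.
\]
Let $\tau'$ be the first time at which $\|u\|_{L^p_t}\ge\delta$. By Lemma~\ref{LEM:mass}, $u$ is a solution on $[\tau,\tau']$. Markov's inequality and \eqref{S1} give \eqref{exit}.

Two such pairs agree up to the smaller of their stopping times, by Corollary~\ref{COR:stab}~(i). The stopping times are then equal, since a solution with nonzero mass has a strictly increasing $L^p_t$ norm.
\end{proof}

\subsection{Globalization}
Let $\|u_0\|_2\le M$. Starting from $\tau_0=0$, we apply Proposition~\ref{PROP:local} repeatedly, each time with data $u(\tau_k)$. This is allowed because the mass is conserved. We obtain stopping times $\tau_k\le T$ and a solution on $[0,\tau_k]$ with
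\begin{equation}\label{glue}
\|u\|_{L^p_{\tau_k}}^p\le k\delta^p.
\end{equation}

In the subcritical cases, Proposition~\ref{PROP:hom} lets us choose $T=T(M)$ so small that
\[
\frac{2\Lambda M}\delta=\frac{2M}{c_0}\Lambda^{1+\frac1\sigma}\le\frac12.
\]
Then \eqref{exit} gives $\PP(\tau_k<T)\le2^{-k}$. So the solution exists almost surely on $[0,T]$, and $\PP(\|u\|_{L^p_T}^p>k\delta^p)\le2^{-k}$. We repeat the argument on $[T,2T]$, $[2T,3T]$, and so on. The step can be chosen uniformly on any bounded time interval.

This produces a global solution whose $L^p$ norm on each bounded time interval is bounded in probability, uniformly for $\|u_0\|_2\le M$. Uniqueness and parts (i) and (ii) of Theorem~\ref{THM:L2} follow from Corollary~\ref{COR:stab} and Markov's inequality. When $\Omega$ is a point, all these bounds are deterministic. This proves Theorem~\ref{THM:det}, and Theorem~\ref{THM:L2} in the subcritical cases.

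\section{The critical case: end of the proof of Theorem~\ref{THM:L2}}\label{SEC:crit}

We now assume that $Hm>1$ and $Hd\sigma=2$. We use Proposition~\ref{PROP:local} with $T=\infty$. The numbers $\Lambda$ and $\delta$ are then the same for all modulations satisfying (A0)$_H$, and \eqref{exit} is useful only for small mass. The following proposition replaces it.

\begin{proposition}\label{PROP:escape}
For every $M$ there is $c(M)\in(0,1)$ with the following property. Assume \textup{(A0)$_H$}, and let $\phi$ be $\F_0$-measurable with $\|\phi\|_2\le M$. Then the stopping time of Proposition~\ref{PROP:local}, with $\tau=0$ and $T=\infty$, satisfies
\[
\PP(\tau'=\infty)\ge c(M).
\]
\end{proposition}

\begin{proof}
Let $\zeta>0$ be small and $R$ large, to be fixed below. Consider the set of scales at which $\phi$ is concentrated,
\[
\BB=\{n\in\Z:\alpha_n(\phi)>\zeta\}.
\]
It is $\F_0$-measurable, because each $\alpha_n$ is a continuous seminorm on $L^2$. By \eqref{alpha},
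\begin{equation}\label{badscales}
\#\BB\les M^2\zeta^{-2},\qquad\sum_{n\notin\BB}\alpha_n(\phi)^p\les M^2\zeta^{p-2}.
\end{equation}
We apply Lemma~\ref{LEM:noise}~(ii) with
\[
g=R\sum_{n\in\BB}2^{-n/2}\ind_{[0,2^n]},\qquad\|g\|_{L^2}\le L:=CRM^2\zeta^{-2}.
\]
All the terms of $g$ are non-negative. Hence
\[
b_t\gtrsim R\,2^{nH}\qquad\text{for }t\in[2^n,2^{n+1}],\ n\in\BB.
\]
Define
\[
\Psi(y)=\E_{\QQ_y}\|S(W)\phi\|_{L^p_\infty}^p=\E\int_0^\infty\!\!\int\|S(w_t+b_ty+t^Hy')\phi\|_p^p\,d\gamma(y')\,dt.
\]
When $y$ is also averaged against $\gamma$, the vector $b_ty+t^Hy'$ is Gaussian with variance $b_t^2+t^{2H}$. Therefore
\[
\int\Psi\,d\gamma\le\E\int_0^\infty[\phi]_{\max(t^H,b_t)}^p\,dt.
\]
On $[2^n,2^{n+1}]$ with $n\notin\BB$ we use \eqref{dyadic}. For $n\in\BB$, Lemma~\ref{LEM:gauss}~(i) bounds the integral over this interval by
\[
C2^n(R2^{nH})^{-1/H}M^p=CR^{-1/H}M^p.
\]
With \eqref{badscales} we arrive at
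\[
\int\Psi\,d\gamma\les M^2\zeta^{p-2}+M^{p+2}\zeta^{-2}R^{-1/H}.
\]
We choose first $\zeta$ and then $R$, depending only on $M$, so that $\int\Psi\,d\gamma\le\frac12(\delta/4)^p$. Since $\gamma(|y|^2>4m)\le\frac14$, there is a point $y$ with $|y|^2\le4m$ and $\Psi(y)\le(\delta/4)^p$.

Under $\QQ_y$ the modulation satisfies (A0)$_H$, so Proposition~\ref{PROP:local} applies with the same $\delta$. The measures $\PP$ and $\QQ_y$ have the same null sets, so by uniqueness it yields the same $\tau'$. The first inequality in \eqref{exit} gives
\[
\QQ_y(\tau'<\infty)\le\frac2\delta\Psi(y)^{1/p}\le\frac12.
\]
By Lemma~\ref{LEM:noise}~(ii), $\PP(\tau'=\infty)\ge\frac14e^{-4mL^2}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{THM:L2} in the critical case]
Define $\tau_k$ as in Section~\ref{SEC:sub}, with $T=\infty$. By Lemma~\ref{LEM:noise}~(i), Proposition~\ref{PROP:escape} applies under $\PP(\cdot\,|\,\tau_k<\infty)$ to the modulation $W_{\tau_k+t}-W_{\tau_k}$ and the data $u(\tau_k)$. By uniqueness, the corresponding stopping time is $\tau_{k+1}-\tau_k$. Hence
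\[
\PP(\tau_k<\infty)\le(1-c(M))^k.
\]
So almost surely $\tau_k=\infty$ for some $k$, and the solution is global. By \eqref{glue},
\[
\PP\big(\|u\|_{L^p_\infty}^p>k\delta^p\big)\le(1-c(M))^k,
\]
which implies \eqref{expmoment}. The other assertions follow from Corollary~\ref{COR:stab} with $T=\infty$.
\end{proof}

\section{Beyond the stochastic scaling: proof of Theorem~\ref{THM:super}}\label{SEC:super}

In this section $W=\beta$ and $p=2+\frac8d$. By Lemma~\ref{LEM:ext} and Proposition~\ref{PROP:hom}, applied with the power $\frac4d$, the estimate $\Sb(p,\infty,\Lambda)$ holds. The exponent $q$ of Theorem~\ref{THM:super} equals $\frac{2\sigma p}{p-2}$, and $q>p$ because $\sigma>\frac4d$.

\subsection{The monotonicity formula}
For $\eta>0$ let $f_\eta(x)=(\eta^2+|x|^2)^{-a/2}$. With $\rho=|u|^2$, we define
\begin{align*}
\EE_\eta(u)&=\iint f_\eta(x-y)\rho(x)\rho(y)\,dx\,dy,\\
\DD_\eta(u)&=2\nu\iint(\Delta^2f_\eta)(x-y)\rho(x)\rho(y)\,dx\,dy.
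\end{align*}
Both are continuous on $L^2$. We have $f_\eta=c\int_0^\infty e^{-s\eta^2}e^{-s|x|^2}s^{\frac a2-1}ds$. So $\widehat{f_\eta}$ is non-negative, and it increases to a multiple of $|\xi|^{a-d}$ as $\eta\downarrow0$. Thus $\DD_\eta\ge0$, and
\begin{equation}\label{limits}
\EE_\eta(u)\uparrow\EE(u)=c_1\|\rho\|_{\dot H^{\frac{a-d}2}}^2,\qquad\DD_\eta(u)\uparrow\DD(u):=c_2\|\rho\|_{\dot H^{\frac{a-d}2+2}}^2,
\end{equation}
with $c_1,c_2>0$.

\begin{lemma}\label{LEM:super}
For $u\in H^1$, the function $z\mapsto\EE_\eta(S(z)u)$ is $C^2$, with derivatives continuous in $(z,u)\in\R^m\times H^1$. Under \eqref{acond},
\[
\tfrac12\Delta_z\,\EE_\eta(S(z)u)\le-\DD_\eta(S(z)u).
\]
\end{lemma}

\begin{proof}
It is enough to work at $z=0$. Write $f=f_\eta$, let $A$ be real symmetric, and let $L_A=\nabla\cdot A\nabla$. Suppose first that $u$ is a Schwartz function. The product $U(s,x,y)=(e^{isL_A}u)(x)\,(e^{isL_A}u)(y)$ solves the free Schr\"odinger equation on $\R^{2d}$ with tensor $\mathbf A=\mathrm{diag}(A,A)$. For a smooth weight $\Phi$ with bounded derivatives, the virial identities read
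\begin{align*}
\partial_s\int\Phi|U|^2&=2\,\mathrm{Im}\int\bar U\,\nabla\Phi\cdot\mathbf A\nabla U,\\
\partial_s^2\int\Phi|U|^2&=4\int\langle\nabla^2\Phi\,\mathbf A\nabla U,\mathbf A\nabla U\rangle-\int(L_{\mathbf A}^2\Phi)|U|^2.
\end{align*}
Take $\Phi(x,y)=f(x-y)$, and put $Y=u(y)\nabla u(x)-u(x)\nabla u(y)$. At $s=0$ we get
\begin{equation}\label{virial}
\partial_s^2\EE_\eta(e^{isL_A}u)=4\iint\langle A\,\nabla^2f\,A\,Y,Y\rangle-4\iint(L_A^2f)\,\rho(x)\rho(y),
\end{equation}
where the derivatives of $f$ are evaluated at $x-y$. The first derivative and the right side of \eqref{virial} are continuous on $H^1$. The regularity statement follows by polarization in $A$ and density.

We now sum \eqref{virial} over $A=A_j$. For an orthonormal basis $(E_j)$ of all symmetric matrices and a symmetric $Q$, one has $\sum_jE_jQE_j=\frac12(Q+(\mathrm{tr}\,Q)\Id)$. Replacing the basis element $d^{-1/2}\Id$ by $\kappa\,\Id$, we find
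\[
\sum_jA_jQA_j=\tfrac12(\mathrm{tr}\,Q)\Id+\big(\nu-\tfrac12\big)Q,\qquad\sum_jL_{A_j}^2=\nu\Delta^2.
\]
The second identity follows from the first with $Q=\xi\xi^T$. It shows that the last terms in \eqref{virial} add up to $-2\DD_\eta(u)$.

It remains to check that $\sum_jA_j\nabla^2fA_j\le0$. Let $r=|x|$ and $k=a(\eta^2+r^2)^{-\frac a2-1}$. The eigenvalues of $\nabla^2f$ are $f'/r=-k$ in the tangential directions, and
\[
f''=k\Big(\frac{(a+2)r^2}{\eta^2+r^2}-1\Big)\in[-k,(a+1)k]
\]
in the radial direction. Since $\nu\ge\frac12$, the largest eigenvalue of $\sum_jA_j\nabla^2fA_j$ is the radial one. It equals
\[
\nu f''+\frac{d-1}2\,\frac{f'}r\le k\Big(\nu(a+1)-\frac{d-1}2\Big),
\]
and this is non-positive by \eqref{acond}.
\end{proof}

\subsection{A priori estimate}
Let $\NN_n(u)=-i\mu\min(|u|,n)^{2\sigma}u$. This function is globally Lipschitz, and it satisfies \eqref{Nlip} uniformly in $n$. For every path $W$, the equation \eqref{Duhamel} with $\NN_n$ in place of $\NN$ has a unique solution $u_n\in C(\R_+;L^2)$. It is adapted, and it depends continuously on $u_0\in L^2$, locally uniformly in time.

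\begin{proposition}\label{PROP:apriori}
Uniformly in $n$, we have $\PP(\|u_n\|_{L^q_\infty}>\lambda)\les\lambda^{-4}\EE(u_0)$.
\end{proposition}

\begin{proof}
Suppose first that $u_0\in H^1$. Gr\"onwall's inequality for difference quotients shows that $u_n$ is locally bounded in $H^1$. So $v(t)=S(-W_t)u_n(t)$ is continuous in $H^1$ and $C^1$ in $L^2$. By Lemma~\ref{LEM:super}, the adapted random field $\psi(t,z)=\EE_\eta(S(z)v(t))$ is $C^1$ in $t$ and $C^2$ in $z$, with jointly continuous derivatives. Its time derivative vanishes along the path:
\[
(\partial_t\psi)(t,W_t)=4\int(f_\eta*|u_n|^2)\,\mathrm{Re}\big(\bar u_n\NN_n(u_n)\big)\,dx=0.
\]
It\^o's formula for $\psi(t,W_t)$ and Lemma~\ref{LEM:super} show that
\[
X^\eta_t=\EE_\eta(u_n(t))+\int_0^t\DD_\eta(u_n(s))\,ds
\]
is a non-negative local supermartingale, hence a supermartingale. The maximal inequality gives
\[
\PP\Big(\sup_tX^\eta_t>\lambda\Big)\le\lambda^{-1}\EE_\eta(u_0).
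\]
This extends to $u_0\in L^2$ by continuity and Fatou's lemma. Letting $\eta\downarrow0$ and using \eqref{limits}, we obtain
\begin{equation}\label{maximal}
\PP(X>\lambda)\le\lambda^{-1}\EE(u_0),\qquad X:=\sup_t\Big(\EE(u_n(t))+\int_0^t\DD(u_n(s))\,ds\Big).
\end{equation}

Let $r=\frac q2$. Since $\sigma>\frac4d$ and $d\le4$, we have $r>2$. The relation $a=2d-\frac8\sigma$ is equivalent to
\[
\frac{a-d}2+\frac4r=\frac d2-\frac dr.
\]
So the Sobolev embedding and interpolation give
\[
\|\rho\|_r^r\les\|\rho\|_{\dot H^{\frac{a-d}2}}^{r-2}\|\rho\|_{\dot H^{\frac{a-d}2+2}}^2 .
\]
Integrating in time, $\|u_n\|_{L^q_\infty}^q\les X^{r/2}$, that is, $\|u_n\|_{L^q_\infty}^4\les X$. We conclude by \eqref{maximal}.
\end{proof}

\subsection{Conclusion}
Since $2<p<q$, any function in $C_tL^2_x\cap L^q_{t,x}$ lies in $L^p_{t,x}$ on bounded time intervals. So Lemma~\ref{LEM:stab} applies to $u_n$, and with Proposition~\ref{PROP:apriori} it shows that $\|u_n\|_{L^p_\infty}$ is bounded in probability.

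Let $n<n'$, and let $\tau_R$ be the first time at which $\|u_n\|_{L^q_t}+\|u_{n'}\|_{L^q_t}\ge R$. We apply Lemma~\ref{LEM:stab} to $u_{n'}-u_n$, with
\[
F=\NN_n(u_{n'})-\NN_n(u_n),\qquad G=\NN_{n'}(u_{n'})-\NN_n(u_{n'}).
\]
As $|G|\le|u_{n'}|^{2\sigma+1}\ind_{|u_{n'}|>n}$, H\"older's inequality gives
\[
\|G\|_{L^{p'}_{\tau_R}}\le R^{2\sigma}\big\|u_{n'}\ind_{|u_{n'}|>n}\big\|_{L^p_{\tau_R}}\le R^{2\sigma+\frac qp}\,n^{1-\frac qp}.
\]
This tends to zero as $n\to\infty$. Moreover $\PP(\tau_R<\infty)\les R^{-4}\EE(u_0)$, uniformly in $n$ and $n'$. Hence $u_n$ converges in probability in $L^p_\infty\cap L^\infty(\R_+;L^2)$ to an adapted process $u$, continuous in $L^2$.

The bound \eqref{Lq} follows from Fatou's lemma along an almost surely convergent subsequence. Writing
\[
\NN_n(u_n)-\NN(u)=\big(\NN_n(u_n)-\NN_n(u)\big)+\big(\NN_n(u)-\NN(u)\big)
\]
and using the same two estimates, we see that $\NN_n(u_n)\to\NN(u)$ in $L^{p'}_\infty$ in probability. So $u$ satisfies \eqref{Duhamel}. It is a solution, because $p<2\sigma+2<q$. Uniqueness, the dependence on the data, the $H^1$ bound and scattering all follow from \eqref{Lq} and Corollary~\ref{COR:stab}. This proves Theorem~\ref{THM:super}.

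\section{Optimality: proof of Proposition~\ref{PROP:sharp}}\label{SEC:sharp}

Let $p=2\sigma+2$, and fix a Schwartz function $\phi_0$ with $\|\phi_0\|_2=1$.

\subsection{Case (i)}
Pairing with $\phi$ shows that the second quantity in the statement is at least the first. For $\lambda\ge1$ and $z_0\in\R^m$, let
\[
\phi=S(-z_0)\big[\lambda^{d/2}\phi_0(\lambda\,\cdot)\big].
\]
By scaling, $\|S(z)\phi\|_p^p\gtrsim\lambda^{d\sigma}$ on the cube $Q=z_0+\lambda^{-2}[-1,1]^m$. So the first quantity is at least a constant times
\[
\lambda^{d\sigma}\,\E\,\mathrm{Leb}\{t\le T:W_t\in Q\}.
\]
With probability at least $\frac12$, the path stays in a fixed ball. By the pigeonhole principle, some deterministic $z_0$ makes the expectation $\gtrsim\lambda^{-2m}$. If $W$ is $h$-H\"older, the choice $z_0=0$ makes it $\gtrsim\lambda^{-2/h}$ for large $\lambda$. In either case we let $\lambda\to\infty$.

\subsection{Case (ii)}
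We use the small dispersion argument of \cite{CCT}. For $b\in[1,2]$, take the data $b\lambda^{d/2}\phi_0(\lambda x)$, and write
\[
u(t,x)=\lambda^{d/2}v_b^\lambda(\lambda^{d\sigma}t,\lambda x).
\]
Then $v_b^\lambda$ solves \eqref{EQ} with data $b\phi_0$ and modulation $\lambda^2W_{\lambda^{-d\sigma}t}$. Since $hd\sigma>2$, this modulation tends to zero locally uniformly, almost surely.

Fix $k>\frac d2$. The nonlinearity is locally Lipschitz on $H^k$, and $S$ is a strongly continuous group of isometries of $H^k$. So solutions of \eqref{Duhamel} in $H^k$ depend continuously on the path, on any compact interval on which the limiting solution exists. Hence, almost surely and locally uniformly in time,
\[
v_b^\lambda\to v_b:=b\phi_0\exp\big(-i\mu t|b\phi_0|^{2\sigma}\big)\quad\text{in }H^k.
\]
For $b\ne b'$, the average of $\|v_b(t)-v_{b'}(t)\|_2^2$ over long time intervals tends to $b^2+b'^2\ge2$. So there is a time $t_0$ at which this distance exceeds $1$. The two data are at distance $|b-b'|$, which is as small as we wish. At time $\lambda^{-d\sigma}t_0$ the two solutions are at distance greater than $1$, with probability tending to one as $\lambda\to\infty$. This completes the proof.

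\end{document}
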